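# Existence, stability and range of the period-1 branch of a magnetic pendulum with state-dependent phase control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic pendulum whose coil current has a position-dependent phase is studied analytically. Polczyński and Awrejcewicz observed a period-1 oscillation of this system that hardly changes with the excitation amplitude $A$ and splits in two near $A=247$. Here the oscillation is proved to exist and to be exponentially stable for every $A$ between 40 and 210, with a mean turning angle within 0.4% of 3.27 rad. The proof treats the full equation of motion at the experimentally identified parameters, with no small parameter and no simulation. In the limit of a narrow coil, both ends of the stability interval are found in closed form for a general position-dependent phase law. Their ratio is independent of the law. The upper end is a symmetry-breaking bifurcation, which lies between 241 and 258 for the published law. Finally, a modified law is constructed for which the full model has the stable oscillation throughout $80\le A\le420$.

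**Keywords:** magnetic pendulum, phase control, periodic solution, Floquet stability, symmetry breaking.

## 1 Introduction

A pendulum that receives energy only while passing over a coil can keep almost the same amplitude when the coil current changes greatly. This effect is known from the argumental pendulum of Doubochinski and co-workers, where it was attributed to self-adjustment of the phase of entry into the field [2]. Damgov and Popov related such kick-excited systems to dissipative twist maps [3], and Cintra and Argoul obtained stability criteria by averaging [4]. Approximate analytical descriptions have also been given for pendulums driven by one or two coils [5,6]. In these studies the phase of the current is prescribed in advance.

Forcing with a state-dependent phase was examined by Krylosova et al. [7] and applied to the magnetic pendulum in [8]. Its most detailed study is that of Polczyński and Awrejcewicz [1]. In a numerical scan of $130<A<260$, they followed a nearly unchanging period-1 branch up to $A\approx247$, where it splits into two attractors. They also measured the orbit at $A=138.6$ and $A=208.65$.

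Several questions remain open. Existence of the branch was not proved in [1], its Floquet multipliers were not calculated, and neither its lower end nor its splitting was explained. The approximate theories do not settle these questions, because the excitation is strong: the work that the coil can do in one passage is comparable with the whole energy of the pendulum.

The aim of this work is to answer them with controlled errors. The main result is a proof of existence and stability over a range of amplitudes with ratio 5.25, compared with less than 2 for the branch followed in [1]. The idea of describing the motion by a phase and an energy at each passage comes from [2,3]. The new elements are explicit bounds for this reduction in the full model, its sharp thresholds under phase control, and a phase law that carries the branch beyond the reported splitting.

Section 2 states the model, and Section 3 gives estimates for a free swing and for a passage over the coil. Section 4 contains the results. Sections 5 and 6 discuss and summarize them. The estimates of Section 3 are proved in the appendices.

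## 2 Mathematical model of the studied problem

The dimensionless equation of [1], with time $x$, is

$$y''+f(y')+V'(y)=A\,g(y)\sin(\Omega x+\phi(y)),\tag{1}$$

$$f(v)=\beta v+(\delta+\zeta e^{\nu v^2})\tanh\sigma v,\qquad V(y)=\frac\alpha2y^2+\gamma^2\Big(1-\cos\frac y\gamma\Big),\qquad g(y)=ye^{-y^2}.$$

The amplitude $A$ is denoted by $A_0$ in [1]. The identified parameters are:

| $\alpha$ | $\beta$ | $\gamma$ | $\delta$ | $\zeta$ | $\nu$ | $\sigma$ |
|---|---|---|---|---|---|---|
| 0.33220 | 0.03431 | 7.46857 | 0.01443 | 0.04492 | −2.33268 | 7.34449 |

Throughout, $\Omega=0.664$. Unless stated otherwise, $\phi(y)=py$ with $p=1.423$. This is the principal case of [1]. A period-1 solution has period $2\pi/\Omega$.

The physical angle is $\theta=y/\gamma$. Put $W(\theta)=\alpha\theta+\sin\theta$ and $U(\theta)=\int_0^\theta W$. On $J=[3.19,3.35]$,

$$0.905\le W\le1.012,\qquad -0.667\le W'\le-0.646 .$$

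The notation $a=b\pm e$ means $|a-b|\le e$.

## 3 Preliminary studies

### 3.1 Free swing

A *free swing* with turning angle $a$ is a solution for $A=0$ that leaves $y=0$ with energy $E_-(a)$, turns at $|\theta|=a$, and returns after time $h(a)$ with energy $E_+(a)$. Its energy loss is $D=E_--E_+$. Let $h_0(a)$ be the duration of the swing without friction, and put

$$\tau(a)=\frac{\Omega h_0'(a)}{\gamma^2W(a)} .$$

**Lemma 1.** On $J$ one has $h_0'>0$, $-0.38\le h_0''/h_0'\le0.89$ and $0\le\tau'/\tau\le1.63$. Moreover,

$$h_0(3.27)/\pi=1.50476\pm0.0004,\qquad h_0'(3.27)/\pi=0.5444\pm0.0008 .$$

In particular, $0.02121\le\tau(3.27)\le0.02128$, and $4.58\le h_0\le4.876$ on $J$.

**Lemma 2.** On $J$,

$$0.9987\le h/h_0\le1.0022,\qquad 0.987\le h'/h_0'\le1.018,$$

$$192.5\le E_+\le205,\qquad 18.8\le D\le27.5 .$$

Furthermore, $E_\pm'=\gamma^2We^{\mp\Lambda_\pm}$, where

$$0.158\le\Lambda_++\Lambda_-\le0.175,\qquad -0.003\le\Lambda_+-\Lambda_-\le0.0092 .$$

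In particular, $1.997\le(E_+'+E_-')/(\gamma^2W)\le2.011$ and $0<E_+'\le53$.

### 3.2 Passage over the coil

A *passage* is a crossing of $|y|\le7$. For the $n$th passage put $s=(-1)^n$, $z=sy$ and $\psi=\Omega x-n\pi$. With speed $v$ and energy $E=v^2/2+V(z)$, Eq. (1) becomes

$$\frac{dE}{dz}=F-f(v),\qquad\frac{d\psi}{dz}=\frac\Omega v,\qquad F=Ag(z)\sin(pz+s\psi).\tag{2}$$

Continue the free solution that agrees with the passage at $z=-7$ forward to $z=0$. Denote its phase and energy there by $(\psi^{\rm in},P^{\rm in})$. Define $(\psi^{\rm out},P^{\rm out})$ in the same way, going backward from $z=7$. Put

$$\psi_0=\psi(0),\qquad d^+=\psi^{\rm out}-\psi_0,\qquad d^-=\psi_0-\psi^{\rm in},\qquad\kappa_0=0.7597 .$$

**Lemma 3.** Let $40\le A\le210$, $s=\pm1$, $192.5\le P^{\rm in}\le205$ and $15\le c\le\min(45,0.95A)$. There is a unique passage with $\psi_0=\arccos(c/A)$ and $17.8\le v\le23$. It depends continuously on these data, its speed lies strictly inside this interval, and it has the following properties.

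(i) $P^{\rm out}-P^{\rm in}=\kappa_0c+\mathcal R$, where

$$|\mathcal R|\le(0.0026+1.54\cdot10^{-5}A)c+2.2\cdot10^{-4}A\le0.31 .$$

(ii) $|d^++d^-|\le0.0041$, and $d^+-d^-=d'+d''$, where

$$-1.6\cdot10^{-4}\le d'\le4.09\cdot10^{-3},\qquad|d''|\le(1.4\cdot10^{-7}A+1.47\cdot10^{-5})c .$$

(iii) The Jacobian of $(\psi^{\rm in},P^{\rm in})\mapsto(\psi^{\rm out},P^{\rm out})$ is

$$\begin{pmatrix}1&b_1\\0&1+e_1\end{pmatrix}\begin{pmatrix}1&0\\-k&1\end{pmatrix}\begin{pmatrix}1&b_2\\0&1+e_2\end{pmatrix},$$

where $|e_j|\le3.3\cdot10^{-4}$ and

$$k/A=\kappa_0\sin\psi_0\pm(0.005+7.7\cdot10^{-5}A),\qquad |b_j|\le6\cdot10^{-5}+1.14\cdot10^{-4}A/k .$$

### 3.3 Tail of the magnetic torque

Between two passages, a free swing maps $(\psi,E_-(a))$ to $(\psi+\Omega h(a)-\pi,E_+(a))$. The true motion is almost free there. For $|y|\ge7$ and $A\le210$, the excitation is below $10^{-18}$ and its first derivatives are below $2\cdot10^{-17}$.

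The Jacobian of the free vector field has logarithmic norm at most 1.31 in either direction of time. Its second derivatives are at most 4, and a swing lasts less than 5. By Gronwall's inequality, the true and free flows and their first derivatives differ by less than $10^{-11}$. In the variables $(\psi,P)$, the two maps and their derivatives differ by less than $10^{-7}$, as do their inverses. These differences are called *tail terms*.

## 4 Period-1 oscillations under excitation with a controlled phase

### 4.1 Existence and stability of the branch

**Theorem 1.** Equation (1) has a family of period-1 solutions depending continuously on $A\in[40,210]$. Both Floquet multipliers of each solution lie inside the unit circle. The turning angles $a_1,a_2$ on the two sides satisfy

$$3.259<\frac{a_1+a_2}2<3.282,\qquad|a_1-a_2|\le\Gamma(A):=\frac{0.192+0.0036A+4\cdot10^{-6}A^2}{53\,(1.997-0.0086A)}<0.112 .$$

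**Proof.** *Existence.* Indices are taken modulo 2, and $\bar a=(a_1+a_2)/2$. Consider the box

$$3.258\le\bar a\le3.283,\qquad|a_1-a_2|\le0.12,\qquad15\le c_i\le\min(45,0.95A).$$

Let passage $i$ be that of Lemma 3 with $s=(-1)^i$, $P^{\rm in}=E_+(a_{i-1})$ and central phase $\psi_i=\arccos(c_i/A)$. Follow the true motion backward from each passage to the preceding one. The pieces form a period-1 solution exactly when

$$E_-(a_i)-E_+(a_{i-1})=\kappa_0c_i+\mathcal R_i,\tag{3}$$

$$\psi_{i+1}-\psi_i=\Omega h(a_i)-\pi+d_i^++d_{i+1}^-,\tag{4}$$

with tail terms added. The tail terms are absorbed by the rounding below, as is the difference between $a_i$ and the true turning angle.

Multiply $\mathcal R_i$, $d_i^\pm$ and the tail terms by $\lambda\in[0,1]$. The following three estimates show that no solution lies on the boundary of the box.

First, add the two equations (4). Lemmas 2 and 3(ii) give

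$$-0.011\le\tfrac12\Omega\,(h_0(a_1)+h_0(a_2))-\pi\le0.0082 .$$

By Lemma 1, $\Omega h_0(3.27)-\pi\in[-0.0035,-0.0018]$, and $\Omega h_0'\ge1.12$ on $[3.258,3.283]$. By Taylor's formula, the mean of $h_0(a_1)$ and $h_0(a_2)$ exceeds $h_0(\bar a)$ by $h_0'(\bar a)$ times a number in $[-0.0008,0.0017]$. Hence

$$3.26\le\bar a\le3.2813,\qquad0.02086\le\tau(\bar a)\le0.02168 .\tag{5}$$

Second, adding the equations (3) gives $c_1+c_2\le73.5$. Subtracting the equations (4) and using Lemma 3(ii) then gives

$$2|\psi_1-\psi_2|\le\Omega|h(a_1)-h(a_2)|+0.00534+1.03\cdot10^{-5}A.\tag{6}$$

Suppose that $a_1\ge a_2$; the other case is identical. Subtract the equations (3), and use $|c_1-c_2|\le A|\psi_1-\psi_2|$, Eq. (6) and Lemma 3(i). This yields

$$\int_{a_2}^{a_1}\big(E_+'+E_-'-\tfrac12\kappa_0A\Omega h'\big)\,da\le0.192+0.0036A+4\cdot10^{-6}A^2 .\tag{7}$$

The integrand is at least $\gamma^2W(1.997-0.509\kappa_0A\tau)$. The function $\tau$ is bounded by $0.02168\exp(1.63\max(a-\bar a,0))$, which is nondecreasing and has mean at most 0.02223 on $[a_2,a_1]$. The function $W$ is decreasing and convex there, and $\gamma^2W(\bar a)>53$. By Chebyshev's integral inequality and Jensen's inequality, the left side of (7) is at least $53(1.997-0.0086A)(a_1-a_2)$. Thus $|a_1-a_2|\le\Gamma(A)$.

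Third, Eq. (3) gives $\kappa_0c_i=D(a_i)\pm(53\,\Gamma(A)+0.31)$. Therefore $16<c_i<44.5$, and $c_i<37.3$ when $A\le80$. These bounds lie inside the box.

At $\lambda=0$ the right side of (7) is replaced by zero. The only solution is then $a_1=a_2$, $h(a_1)=\pi/\Omega$, $c_i=D/\kappa_0$. Its Jacobian splits into symmetric and antisymmetric blocks, with determinants proportional to $\kappa_0h'$ and $E_+'+E_-'-\frac12\kappa_0A\Omega h'\sin\psi_1$. Both are positive, so the Brouwer degree is $\pm1$. Homotopy invariance gives a solution at $\lambda=1$.

*Stability.* Take any solution in the box. Combine the triangular factors of Lemma 3(iii) with the Jacobians of the adjacent swings. Apart from tail terms, the monodromy matrix is conjugate to $\mathbf M=\mathbf M_2\mathbf M_1$, where

$$\mathbf M_i=\begin{pmatrix}1&\tau_ie^{-\ell_i}\\0&e^{-2\ell_i}\end{pmatrix}\begin{pmatrix}1&0\\-k_i&1\end{pmatrix}.$$

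Lemmas 2 and 3(iii) give $0.0785\le\ell_i\le0.088$ and

$$0.984\,\tau(a_i)-b\le\tau_i\le1.024\,\tau(a_i)+b,\qquad b=2.01\Big(6\cdot10^{-5}+\frac{1.14\cdot10^{-4}A}{\min_jk_j}\Big).\tag{8}$$

Put $\ell=\ell_1+\ell_2$, $\rho=\ln(\tau_2/\tau_1)$ and

$$X_{1,2}=\frac{k_{1,2}\sqrt{\tau_1\tau_2}\;e^{\pm(\ell_2-\ell_1)/2}}{2\cosh\frac{\ell\pm\rho}2},\qquad\Pi=(X_1-1)(X_2-1).$$

Multiplying the matrices gives $\det\mathbf M=e^{-2\ell}<1$ and

$$1-\operatorname{tr}\mathbf M+\det\mathbf M=2e^{-\ell}(\cosh\ell+\cosh\rho)(1-\Pi),$$

$$1+\operatorname{tr}\mathbf M+\det\mathbf M=2e^{-\ell}\big[(\cosh\ell+\cosh\rho)\Pi+\cosh\ell-\cosh\rho\big].$$

Both multipliers are inside the unit circle when these two expressions are positive, that is, when

$$\Pi_0:=\frac{\cosh\rho-\cosh\ell}{\cosh\rho+\cosh\ell}<\Pi<1.\tag{9}$$

The table follows column by column from $\Gamma(A)$, Lemma 3(iii), Lemma 1, (5) and (8). The bounds on $X_i$ use that one of the $\tau(a_i)$ is at least $\tau(\bar a)$ and the other is at most $\tau(\bar a)$.

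| $A$ | $\lvert a_1-a_2\rvert\le$ | $k_i/A\ge$ | $10^4b\le$ | $\lvert\rho\rvert\le$ | $X_i\in$ | $\Pi_0\le$ |
|---|---|---|---|---|---|---|
| 40–80 | 0.008 | 0.225 | 11.4 | 0.170 | [0.08, 0.73] | 0.0011 |
| 80–150 | 0.022 | 0.616 | 4.93 | 0.125 | [0.47, 1.35] | −0.0022 |
| 150–175 | 0.037 | 0.708 | 4.45 | 0.146 | [1.01, 1.58] | −0.0008 |
| 175–210 | 0.112 | 0.715 | 4.45 | 0.271 | [1.16, 1.96] | 0.0121 |

In every row $\Pi<0.93$. In rows 1, 3 and 4, $\Pi$ exceeds $0.07$, $0$ and $0.025$, respectively, so (9) holds.

In row 2, Eq. (6) gives $|\psi_1-\psi_2|\le0.017$, and $\cot\psi_i\le0.69$. Four terms contribute to $|\ln(X_1/X_2)|$:

- the errors in $k_i$, at most 0.046;
- the factors $\sin\psi_i$, at most 0.012;
- the difference $\ell_2-\ell_1$, at most 0.0095;
- the hyperbolic cosines, at most 0.0115.

Thus $|\ln(X_1/X_2)|\le0.08$. Minimizing $\Pi$ at a fixed ratio $X_1/X_2$ gives $\Pi\ge-\sinh^2(0.04)>-0.00161$, so (9) holds again.

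In all rows both expressions $1\pm\operatorname{tr}\mathbf M+\det\mathbf M$ exceed $10^{-3}$. The tail terms change them by less than $3\cdot10^{-4}$, which proves stability.

*Continuation.* The set of solutions with $A\in[40,210]$ is compact and avoids the boundary of the box. None has multiplier 1. By the implicit function theorem this set is a finite covering of $[40,210]$, so each component is a branch over the whole interval. ∎

### 4.2 Ends of the branch for a narrow coil

To locate the ends of the branch, replace the excitation in (1) by

$$\varepsilon^{-1}A\,g(y/\varepsilon)\sin(\Omega x+\phi(y/\varepsilon)).$$

The mechanical part, including all friction, is unchanged. The original equation corresponds to $\varepsilon=1$.

Let $\phi$ be any smooth law with bounded derivative, and let $a_*\in J$ solve $h(a_*)=\pi/\Omega$. With all swing quantities evaluated at $a_*$, put

$$G=\int_{\mathbb R}g(z)e^{i\phi(z)}dz,\qquad A_1=\frac D{|G|},\qquad A_2=\frac1{|G|}\sqrt{D^2+\Big(\frac{2(E_+'+E_-')}{\Omega h'}\Big)^2}.\tag{10}$$

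Both thresholds are infinite if $G=0$.

**Theorem 2.** Fix $0<A<385$. For all sufficiently small $\varepsilon$ the following statements hold.

(a) If $A<A_1$, no period-1 solution swings once to each side with both turning angles near $a_*$.

(b) If $A_1<A<A_2$, there is an exponentially stable period-1 solution with both turning angles equal to $a_*+O(\varepsilon)$.

(c) If $A>A_2$, the corresponding solution exists and is a saddle.

In the limiting map (11), pairs of period-1 motions with interchanged left and right turning angles bifurcate at $A_2$. For $\phi(z)=1.423z$,

$$24<A_1<37,\qquad241<A_2<258 .$$

**Proof.** On either side of its centre, the coil changes the energy by at most $A/2$. Since $A/2<192.5\le E_+(a_*)$, the speed over the coil is bounded away from zero for all motions considered.

Use $z=sy/\varepsilon$ as the independent variable for $|y|\le1$. The phase differs from its central value by $O(\varepsilon|z|)$, and so do its derivatives with respect to the incoming data. Since $\int|zg|<\infty$, the work in either direction is

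$$A\operatorname{Im}(e^{i\psi}G)+O(\varepsilon).$$

The energy differs from that of the adjoining free solutions by $O(e^{-z^2})$, so the phase delay is $O(\varepsilon)$. Both estimates hold in $C^1$. For $|y|\ge1$ the excitation and its first derivatives are exponentially small.

Put $\vartheta=\psi+\arg G-\pi/2$. Up to $O(\varepsilon)$ in $C^1$, the return map is therefore the second iterate of

$$E_-(a_n)=E_+(a_{n-1})+A|G|\cos\vartheta_n,\qquad\vartheta_{n+1}=\vartheta_n+\Omega h(a_n)-\pi.\tag{11}$$

In case (a), the work per period is at most $2A|G|+O(\varepsilon)$, which is less than the loss near $a_*$.

For $A>A_1$, the map (11) has a fixed point with $a=a_*$ and $k=A|G|\sin\vartheta=\sqrt{A^2|G|^2-D^2}$. Its Jacobian has determinant $E_+'/E_-'<1$ and trace

$$1+\frac{E_+'-k\Omega h'}{E_-'} .$$

Both eigenvalues are inside the unit circle exactly when $0<k<2(E_+'+E_-')/(\Omega h')$, that is, when $A_1<A<A_2$. For larger $A$, one eigenvalue is below $-1$ and the other lies in $(-1,0)$. Hyperbolic fixed points persist under small $C^1$ perturbations, which proves (b) and (c).

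At $A_2$ a simple eigenvalue crosses $-1$ with nonzero speed. The theorem on bifurcation from a simple eigenvalue [10], applied to the second iterate of (11), gives a curve of 2-cycles. Their two turning angles differ, since equality would force a fixed point. One step of (11) takes half a forcing period, so each 2-cycle describes two period-1 motions with the sides interchanged.

Finally, Lemmas 1 and 2 give $3.2654\le a_*\le3.2768$ and $0.02105\le\tau(a_*)\le0.02152$. Hence $2(E_+'+E_-')/(\Omega h')\in[182.3,193.6]$. For a linear law,

$$|G|=\kappa(p):=\frac{\sqrt\pi}2\,p\,e^{-p^2/4},\qquad\kappa(1.423)=0.76014 .\tag{12}$$

Substitution in (10) gives the stated bounds. ∎

Equations (10) and (12) also determine what phase control can achieve in this limit.

- The ratio $A_2/A_1$ is the same for every law with $G\ne0$.
- A constant phase gives $G=0$ and cannot sustain this branch.
- Among linear laws with $p>0$, $A_1$ is smallest at $p=\sqrt2$. The published value $p=1.423$ attains this minimum within 0.01%.
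- For every law, $|G|\le\int|g|=1$. The laws $\phi(z)=\arctan Nz$ approach equality as $N\to\infty$, and so lower $A_1$ by up to 24% relative to the best linear law.

### 4.3 Extension to larger excitation amplitudes

In the full model, the proved interval can be moved upward by a law that still depends on position only. The construction uses the familiar Bessel factor of rapid phase modulation.

**Theorem 3.** Let $1\le M\le100$, and choose $\phi_1$ with $J_0(\phi_1)=1/M$. Let $\varrho$ be a smooth cutoff equal to 1 for $|y|\le19$ and to 0 for $|y|\ge20$. For all sufficiently large $N$, Eq. (1) with

$$\phi(y)=py+\phi_1\varrho(y)\sin Ny$$

has an exponentially stable period-1 solution for every $A\in[40M,210M]$. Its mean turning angle lies between 3.259 and 3.282.

**Proof.** Averaging over the fast variable $Ny$ replaces the excitation by

$$AJ_0(\phi_1\varrho(y))\,g(y)\sin(\Omega x+py).$$

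For $|y|\le19$ this is the original excitation with amplitude $A/M$. For $|y|\ge19$ it satisfies the bounds of Section 3.3. Theorem 1 therefore holds for the averaged equation.

Its orbits turn at $|y|>23$ and cross $|y|\le20$ with speed bounded away from zero. On this interval $y$ can be used as the independent variable. First-order averaging [11], applied to the equations and their variational equations, shows that the transit maps converge in $C^1$ as $N\to\infty$, uniformly in $A$. Outside the interval the two equations coincide. The compact family of hyperbolic attracting fixed points consequently persists for all large $N$. ∎

For $M=2$, one law gives the stable oscillation on $80\le A\le420$. This contains the whole interval $130<A<260$ scanned in [1].

## 5 Discussion

### 5.1 Physical interpretation

Equations (3) and (4) separate two effects. The timing condition $h\approx\pi/\Omega$ fixes the turning angle, and it does not contain $A$. The energy balance fixes the phase through $\cos\psi_0\approx D/(\kappa_0A)$. A stronger current therefore moves the passage toward a zero of the net work. This agrees with the drift of the Poincaré point toward $y'=0$ reported in [1].

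A stronger current also increases the energy correction caused by a timing error. Above $A_2$, the correction overshoots on alternate passages. This is the damped counterpart of the instability of the standard map at parameter 4 [9]. Since the alternation repeats after one forcing period, it produces period-1 motions.

The interval $241<A_2<258$ contains the splitting observed near 247. Equation (1) has the reflection symmetry of (11) only approximately, which is consistent with the nearly, but not exactly, reflected pair of orbits in [1].

### 5.2 Scope of the results

Theorem 1 covers both amplitudes at which the orbit was measured. It does not cover $210<A<247$, where stability under the linear law still rests on the simulations of [1].

Theorem 2 gives no error bound at $\varepsilon=1$, and it does not determine the stability of the bifurcating pair. Theorem 3 gives no explicit value of $N$, and the required modulation may exceed the bandwidth of the existing rig. All results concern the delay-free model and local stability. The basins of attraction are not estimated.

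## 6 Concluding remarks

The period-1 branch of the phase-controlled magnetic pendulum has been proved to exist and to be exponentially stable over a more than fivefold range of excitation amplitudes, at the identified parameters. Its mean turning angle stays within 0.4% of a constant.

For a narrow coil, one integral of the phase law determines both ends of the stability interval. It explains the splitting of the branch and shows that the published gain is almost optimal among linear laws. An added phase modulation carries the stable branch of the full model beyond the reported splitting. Closing the remaining interval for the linear law and including the feedback delay are natural next steps.

## Appendix A. Swing without friction

Let $\langle\cdot\rangle$ denote the mean over $\theta\le\vartheta\le a$ with weight $\vartheta$. Put

$$Q=\langle\sin\vartheta/\vartheta\rangle,\qquad Y=\langle\sin\vartheta/\vartheta-\cos\vartheta\rangle,\qquad Z=\langle\vartheta\sin\vartheta\rangle .$$

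Then $2(U(a)-U(\theta))=(a^2-\theta^2)(\alpha+Q)$. With $\theta=a\cos\varphi$ and $H=(\alpha+Q)^{-1/2}$, one has $h_0=2\int_0^{\pi/2}H\,d\varphi$. At fixed $\varphi$, $aQ_a=-Y$ and $aY_a=Z-Y$. Hence

$$H_a=\frac{YH^3}{2a},\qquad\frac{aH_{aa}}{H_a}+2=\frac ZY+\frac{3Y}{2(\alpha+Q)} .\tag{13}$$

For $a\in J$,

$$-0.062\le Q\le0.394,\qquad0.81\le Y\le\min(1.064,1+Q),\qquad-0.694\le Z\le\min(1.82,\pi^2Q).$$

The last bound uses $\vartheta\sin\vartheta\le\pi^2\sin\vartheta/\vartheta$. The lower bound on $Y$ uses a fact also needed below: for a function that first increases and then decreases, every mean over $[\theta,a]$ is at least the smaller of its value at $a$ and its mean over $[0,a]$.

The right side of the second identity in (13) is thus at least 0.81. It is at most 4.81, as follows.

- For $Q\le0$ it is bounded by $\pi^2Q+\frac32(1+Q)/(\alpha+Q)$. This is convex and below 4.6 at both ends.
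- For $Q\ge0$ it is bounded by $\min(1.82,\pi^2Q)/Y+\frac32Y/(\alpha+Q)$. This is convex in $Y$, convex in $Q$ up to $1.82/\pi^2$, and decreasing in $Q$ afterwards. Its four corner values are below 4.81.

Integration gives the bounds on $h_0''/h_0'$. Subtracting $W'/W$ gives those on $\tau'/\tau$.

At $a=3.27$, the values at the nodes $\varphi_j=(2j-1)\pi/32$, $j=1,\dots,8$, are:

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $H$ | 1.84009 | 1.78430 | 1.68295 | 1.55564 | 1.42630 | 1.31562 | 1.23683 | 1.19631 |
| $H_a$ | 0.91062 | 0.85069 | 0.73822 | 0.59483 | 0.45187 | 0.33507 | 0.25637 | 0.21761 |

Their means are 1.50476 and 0.54441. By symmetry this is the 32-point rule on a full period. For a function analytic and bounded by $B$ in $|\operatorname{Im}\varphi|\le0.3$, the error of the mean is at most $2B/(e^{9.6}-1)$ [12].

The Jacobi–Anger expansion gives $Q=\sum_jq_j\cos2j\varphi$, where

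$$q_j=\frac{16}{a^2}\sum_{n>j}(-1)^{n+1}(n-j)J_{2n}(a),\qquad j\ge1 .$$

From $|J_n(a)|\le(a/2)^n/n!$ one obtains $\sum_j|q_j|(\cosh0.6j-1)<0.139$. Since $\alpha+Q\ge0.293$ on the real axis, $\operatorname{Re}(\alpha+Q)\ge0.154$ in the strip.

Write $Q=\operatorname{sinc}(a\cos^2\frac\varphi2)\operatorname{sinc}(a\sin^2\frac\varphi2)$. The bounds $|\operatorname{sinc}w|\le\cosh\operatorname{Im}w$ and $|\operatorname{sinc}'w|\le\frac12\cosh\operatorname{Im}w$ give $|Q_a|\le0.67$ in the strip. Thus $|H|\le2.55$ and $|H_a|\le5.6$, and the two errors are below $3.5\cdot10^{-4}$ and $7.6\cdot10^{-4}$. This proves Lemma 1.

## Appendix B. Swing with friction

In terms of the angular speed $u$, the friction is $\beta u+r(u)$, where $r(u)=f(\gamma u)/\gamma-\beta u$. For $u\ge0$,

$$0\le r\le0.00795,\qquad|ur'|\le0.0045,\qquad0\le r-ur'\le0.0093,\qquad\int_0^\infty|r'|\le0.014 .$$

For $u\ge0.3$, one has $0.00193\le r\le0.00194$ and $|r'|\le4\cdot10^{-6}$.

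**Speeds and duration.** Let $u_+$, $u_-$ and $u_0$ be the speeds at angle $\theta$ during the fall, during the rise and without friction. With $w=u^2/2$,

$$w_\pm=w_0\mp\int_\theta^a(\beta u_\pm+r(u_\pm))\,d\vartheta,\qquad w_0=U(a)-U(\theta)\ge0.905(a-\theta).$$

The first step is the inequality

$$\int_\theta^au_0\,d\vartheta\le1.82\,w_0(\theta).\tag{14}$$

To the right of the maximum of $W$, at $\theta\approx1.91$, one has $u_0^2\le2(a-\theta)W(\theta)\le(1.82W)^2$, which gives (14). To the left, the right side of (14) minus the left side is concave, so it suffices to check $\theta=0$.

The Cauchy–Schwarz inequality gives $\int_0^au_0\le\sqrt{2aL}$, where $L=\alpha a^3/3+\sin a-a\cos a$. Since $L'=aW$, the derivative of $1.82U-\sqrt{2aL}$ is at most $1.82W-\sqrt{2aW}<0$. At $a=3.35$ this difference exceeds $6.993-6.962>0$, which proves (14).

Write $w_\pm=(1\mp\varepsilon_\pm)w_0$. Then (14) gives $0\le\varepsilon_+\le0.072$ and $0\le\varepsilon_-\le0.074$. Both $\ln(u_-/u_+)$ and $(u_--u_+)/u_0$ are at most 0.0731, so $|r(u_-)-r(u_+)|\le0.00033$. Inserting these bounds in the integral equations gives

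$$-0.0004\le\varepsilon_--\varepsilon_+\le0.005,\qquad-0.0059\le\ln\frac{w_+w_-}{w_0^2}\le0.005 .\tag{15}$$

Apply the identity

$$\tfrac12(e^{x_1}+e^{x_2})=e^{(x_1+x_2)/2}\cosh\tfrac{x_1-x_2}2\tag{16}$$

to $u_0/u_+$ and $u_0/u_-$. This gives the bounds on $h/h_0$.

**Energies.** For $a-\theta\ge0.054$ the speed exceeds 0.3. Hence $\int_0^ar\,d\theta\le0.0069$. Also $5.1\le\int_0^au_0\le6.962$, and (15) gives $u_++u_-\le2.003u_0$. The bounds on $D$ and $E_+$ follow from the integral equations at $\theta=0$ and from (14).

**Derivatives.** On $a-\theta\le0.054$, the magnitude of the angular acceleration is $W(a)$ plus a number in $[-0.02,0.057]$. Changing variables from time to speed shows that, between any two angles of the fall or rise, $\int r'\,dx$ equals the increment of $r/W(a)$ within 0.001. The increment is taken away from the turning point.

Let $I_\pm$ be the integrals of $f'=\beta+r'$ over the time spent between the same two angles. The falling time is at most 2.531, so

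$$-0.01\le I_\pm\le0.097,\qquad-0.003\le I_+-I_-\le0.0092 .\tag{17}$$

Let $\Lambda_\pm$ be the values of $I_\pm$ for the whole fall and rise. Liouville's formula gives $E_\pm'=\gamma^2We^{\mp\Lambda_\pm}$. Each full integral of $r'$ lies in $[0.0008,0.0033]$, and $4.57\le h\le4.887$. This gives the bounds on $\Lambda_++\Lambda_-$.

Finally, differentiate the equation for $w_\pm/a^2$ with respect to $a$ at fixed $\theta/a$, and solve the resulting linear equation. The falling and rising times $t_\pm$ satisfy

$$t_\pm'(a)=\frac1a\int_0^a\frac{d\theta}{u_\pm^3}\int_\theta^a\big[\sin\vartheta-\vartheta\cos\vartheta\mp(r-u_\pm r')\big]e^{\mp I_\pm}d\vartheta ,$$

where $I_\pm$ is taken between $\vartheta$ and $\theta$. Relative to the frictionless formula, the nonnegative term $\sin\vartheta-\vartheta\cos\vartheta$ is multiplied by $(u_0/u_\pm)^3e^{\mp I_\pm}$.

By (15) and (17), the logarithms of these two factors have half-sum in $[-0.0084,0.006]$ and half-difference at most 0.12 in modulus. By (16), the mean of the factors lies in $[0.9916,1.0133]$, and each factor is below 1.135.

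Every mean of $\sin\vartheta-\vartheta\cos\vartheta$ over $[\theta,a]$ is at least 1.3. The terms containing $r-ur'$ have opposite signs, so together they change $h'/h_0'$ by at most $\frac12(1.135)(0.0093)/1.3<0.0041$. This completes the proof of Lemma 2.

## Appendix C. Energy and phase in one passage

For $17.8\le v\le23$, one has $f=\beta v+\delta$ up to terms below $10^{-100}$, which are absorbed by the rounding. Also $0.62\le f\le0.804$ and

$$\frac\Omega v=0.03309\pm0.00422,\qquad\mu:=\frac\beta v=0.00171\pm0.00022,$$

$$5.45\cdot10^{-5}\le m:=\frac\Omega{v^3}\le m_*:=1.178\cdot10^{-4},\qquad\frac{3\Omega}{v^5}\le1.115\cdot10^{-6}.$$

**Gaussian integrals.** For $z\ge0$ put

$$S(z)=\int_z^\infty g(t)\sin pt\,dt,\qquad C(z)=\int_z^\infty g(t)\cos pt\,dt .$$

Power series give $C(0)=0.1345$, $C(0.4)=0.0663$ and $C(\pi/2p)=-0.0636$ to four decimals. The sign of $C'$ and the bound $|C|\le e^{-z^2}/2$ then give $|C|\le0.135$ everywhere, $|C|\le0.067$ for $z\ge0.4$, and $\int_0^\infty|C|\le0.143$. Moreover, $2\int_0^\infty C=\kappa'(p)=-0.00666$.

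By the Cauchy–Schwarz inequality,

$$\Big(2\int_0^\infty zg|\sin qz|\,dz\Big)^2\le\frac\pi8\big(1+(2q^2-1)e^{-q^2}\big).$$

The same holds for the cosine, with a minus sign before the second term. In particular, $\int_0^\infty|S|\le0.372$.

Let $\psi_e,\psi_o$ be the even and odd parts of $\psi(z)$. Since $\psi_o/z=0.03309\pm0.00422$, these inequalities and (12), taken at $q=p+0.03309s$, give

$$2\int_0^7zg\,|\sin(pz+s\psi_o)|\,dz\le0.75,\qquad2\int_0^7g\sin(pz+s\psi_o)\,dz=\kappa_0\pm0.0024 .\tag{18}$$

**Existence.** A tilde denotes the incoming free solution for $z<0$ and the outgoing one for $z>0$. Given a profile $K=v^2/2$ with $17.8\le v\le23$, set $\psi=\psi_0+\int_0^z\Omega/v$ and define a new profile by

$$P^{\rm in}-V(z)+\int_{-7}^0f(\tilde v)-\int_{-7}^zf(v)+\int_{-7}^zF .$$

The friction terms equal $-\int_0^zf(v)\pm1.25$. The last term equals

$$c\,\Sigma(z)-sA\sin\psi_0\,C(|z|)\pm0.0374A\int_{-\infty}^zt^2e^{-t^2}dt,\qquad\Sigma(z)=\int_{-\infty}^zg(t)\sin pt\,dt .$$

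Here $-0.004\le\Sigma\le0.765$, with $\Sigma\le0.42$ for $z\le0.4$ and $\Sigma\ge0.75$ for $z\ge3$. Consider separately $|z|\le0.4$, $0.4\le|z|\le3$ and $|z|\ge3$, where $V$ is at most 0.11, 6 and 30.9. In each region the new profile lies in $[158.5,263]$, strictly inside the admissible range.

The Lipschitz constant in the supremum norm is at most $14\max\mu+\frac{\sqrt\pi}2Am_*<0.05$. The contraction principle gives the passage. The same energy bounds keep $\tilde v$ in $[17.8,23]$.

**Comparison with free motion.** The difference $\Delta=K-\tilde K$ vanishes at $z=\pm7$ and satisfies $\Delta'=F-\mu\Delta$, with $\mu$ evaluated at an intermediate speed. For $z>0$, integration gives $|\Delta(\pm z)|\le0.507Ae^{-z^2}$ and

$$\big|\Delta(\pm z)\pm cS(z)+sA\sin\psi_0\,C(z)\big|\le0.0393A\int_z^\infty t^2e^{-t^2}dt .$$

Consequently,

$$\int_0^7\max_\pm|\Delta(\pm z)|\,dz\le I:=0.163A+0.38c\le51.4,\qquad\Big|\int_{-7}^7\Delta\,dz\Big|\le0.046A .\tag{19}$$

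Put $K_o(z)=K(z)-K(-z)$. Then $\psi_e'=-\frac12\hat mK_o$, where $\hat m$ is the mean of $m$ between these two kinetic energies. Also

$$F(z)+F(-z)=2Ag\sin(pz+s\psi_o)\cos\psi_e .\tag{20}$$

Let $\eta=\sup_{z>0}A|\psi_e-\psi_0|/z$. Equations (2) and (20) give $|K_o|\le c(1-e^{-z^2})+(1.61+0.74\eta)z$. Integrating $\psi_e'$ gives $\eta\le0.01237\,[45+3.5(1.61+0.74\eta)]$. Hence $\eta\le0.7$ and

$$2\int_0^7g\,|\psi_e-\psi_0|\,dz\le\tfrac12m_*\int_0^7e^{-z^2}|K_o|\,dz\le\tfrac12m_*(0.26c+1.1).\tag{21}$$

**Proof of (i).** One has $P^{\rm out}-P^{\rm in}=\int F-\int\mu\Delta$. By (18), (20) and (21),

$$\int F=\kappa_0c\pm\big[0.0024c+\tfrac12Am_*(0.26c+1.1)\big].$$

By (19), $|\int\mu\Delta|\le0.00171(0.046A)+0.00044I$. Adding these bounds gives (i).

**Proof of (ii).** With $m$ evaluated at an intermediate speed, $d^++d^-=-\int m\Delta$. Writing $m=(8.62\pm3.17)\cdot10^{-5}$ and using (19) gives the first bound.

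Let $\tilde K_o$ and $\tilde m$ be the analogues of $K_o$ and $\hat m$ for the free solutions. Then $d^+-d^-=d'+d''$, where

$$d'=\int_0^7\hat m\,(\tilde K_o-K_o)\,dz,\qquad d''=\int_0^7(\tilde m-\hat m)\tilde K_o\,dz .$$

By (i), $|\tilde K_o|\le0.77c$. Thus $|d''|\le1.115\cdot10^{-6}(0.77c)I$, which gives the stated bound on $d''$.

The difference $\tilde K_o-K_o$ is the integral of (20) from $z$ to 7, plus a term containing $\mu\Delta$. That term contributes at most $0.21m_*$ to $d'$. Exchanging the order of integration and using (18) gives $d'\le m_*(0.75c+0.7+0.21)$.

Expression (20) is nonnegative for $z\le2.15$. The remaining Gaussian tail contributes at least $-1.09m_*$, so $d'\ge-1.3m_*$. This proves (ii).

## Appendix D. Local linear stability analysis of one passage

Variations $(\xi,\eta)$ of $(\psi,E)$ at fixed $z$ satisfy

$$\xi'=-m\eta,\qquad\eta'=-\mu\eta+F_\psi\xi .$$

Put $n(z)=\exp\int_0^z\mu$, $B(z)=\int_0^zm/n$ and $q=nF_\psi$. Then $n^{\pm1}\le1.014$, and $\mathbf w=(\xi+Bn\eta,\;n\eta)^{\mathsf T}$ satisfies

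$$\mathbf w'=q\begin{pmatrix}B\\1\end{pmatrix}\begin{pmatrix}1&-B\end{pmatrix}\mathbf w .$$

The transfer matrix $\mathbf T$ from $-7$ to $7$ has determinant 1. The $j$th term of its Peano–Baker series is

$$\int_{z_1>\dots>z_j}\prod_{i\le j}q(z_i)\prod_{i<j}\big(B(z_{i+1})-B(z_i)\big)\begin{pmatrix}B(z_1)\\1\end{pmatrix}\begin{pmatrix}1&-B(z_j)\end{pmatrix}dz_1\cdots dz_j .$$

Put $\chi=1.014^2m_*A\le0.0255$. The inequality $|z-z'|\le\sqrt{(1+z^2)(1+z'^2)}$ and the identity $\int|g|(1+z^2)=2$ bound the diagonal entries of this term by $(2\chi)^j/j!$. They bound its lower left entry by $1.014A\,2^j\chi^{j-1}/j!$.

For the lowest terms, use instead

$$\int|zg|=\frac{\sqrt\pi}2,\qquad\iint_{z>z'}|g(z)g(z')|(z-z')=\frac{\sqrt\pi}2-\frac14\sqrt{\frac\pi2}<0.573 .$$

It follows that

$$|T_{11}-1|,\ |T_{22}-1|\le0.939\chi,\qquad\Big|T_{21}-\int q\Big|\le0.62\chi A .$$

Next, $F_\psi(z)+F_\psi(-z)=-2Ag\sin(pz+s\psi_o)\sin\psi_e$. Equations (18) and (21), together with $|n-1|\le0.00196|z|$, give $-\int q=A(\kappa_0\sin\psi_0\pm0.005)$. Thus $k=-T_{21}$ satisfies the bound in (iii). Since $\det\mathbf T=1$,

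$$\mathbf T=\begin{pmatrix}1&(1-T_{11})/k\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-k&1\end{pmatrix}\begin{pmatrix}1&(1-T_{22})/k\\0&1\end{pmatrix}.$$

It remains to convert $\mathbf w$ at the two ends into variations of the free data. Let $\tilde n,\tilde B$ be defined along the free solutions. At either end the conversion matrix is

$$\begin{pmatrix}1&\tilde B\tilde n/n-B\\0&\tilde n/n\end{pmatrix}.$$

By (19), $|\ln(\tilde n/n)|\le\beta I/17.8^3<3.2\cdot10^{-4}$. The upper right entry is at most

$$1.014\big(1.115\cdot10^{-6}I+7m_*\cdot3.3\cdot10^{-4}\big)<5.9\cdot10^{-5}$$

in modulus. Multiplying $\mathbf T$ by the outgoing conversion and by the inverse of the incoming one proves (iii), and completes the proof of Lemma 3.
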